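\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\conv}{\operatorname{conv}}
\begin{document}

\title{A short proof of purity for weakly separated graph patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf Abstract.}
Danilov, Karzanov and Koshevoy showed that the faces of a planar graph drawn on
a weakly separated collection define pure domains in $2^{[n]}$, and that sets
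from different faces are weakly separated from each other. Their proof uses the
purity of $2^{[n]}$ and a theory of tilings and flips. We prove the theorem,
including the purity of $2^{[n]}$, directly from the definitions. Separation
across faces is obtained by deforming the planar drawing, and purity by a fixed
point argument that attaches a triangle to an edge.
\end{quote}

\section{Introduction}\label{sec:intr}

Let $n\ge2$, and write $[p..q]$ for $\{p,p+1,\ldots,q\}$ and $[q]$ for $[1..q]$.
By a \emph{set} we mean a subset of $[n]$. A set $A$ \emph{surrounds} a set $B$
if no element of $A\setminus B$ lies between two elements of $B\setminus A$.
\medskip

\noindent\textbf{Definitions.} Two sets are \emph{weakly separated} if they can
be named $A,B$ so that $|A|\le|B|$ and $A$ surrounds $B$. We usually say just
\emph{separated}. A \emph{w-collection} is a collection of pairwise separated
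sets. A \emph{domain} $\cD\subseteq2^{[n]}$ is \emph{w-pure} if its
inclusion-wise maximal w-collections all have one size, the \emph{w-rank}
$r^w(\cD)$.
\medskip

Weak separation was introduced by Leclerc and Zelevinsky~\cite{LZ}, who
conjectured the following statement. It was proved in~\cite{DKK2} by means of the
generalized tilings of~\cite{DKK1}, and in~\cite{OPS} by means of plabic graphs.

\begin{theorem}\label{tm:cube}
Every maximal w-collection in $2^{[n]}$ has $\binom{n+1}2+1$ members.
\end{theorem}

Danilov, Karzanov and Koshevoy~\cite{DKK} found a far-reaching extension. One
draws a planar graph on a w-collection $\cS$ and distributes the sets separated
from $\cS$ among its faces. Then sets in different faces are separated, and any
union of faces gives a w-pure domain (Theorem~\ref{tm:main} below). Their proof
starts from Theorem~\ref{tm:cube} and the flip connectivity of maximal
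w-collections. It goes on to develop flips, contractions, expansions and
splittings of so-called combined tilings. As noted in~\cite{DKK}, the theorem can
also be derived from the work of Oh and Speyer~\cite{OS}, which rests on the
main theorem of~\cite{OPS}.

Our purpose is to give a short proof that uses no earlier result on separated
sets. In particular, Theorem~\ref{tm:cube} is proved along the way. There are two
ideas.

First, the drawing depends on the choice of a convex polygon, and we let this
polygon move. Two distinct sets are separated exactly when their points never
collide. A set separated from $\cS$ never touches the graph, so sets in different
faces cannot collide. This settles separation across faces without any tilings.

Second, each edge spanned by a w-collection can be completed to a triangle on
either side, unless that side is outside the zonogon. This comes from a fixed
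point of a monotone map of a finite chain. It forces a maximal w-collection to
tile the zonogon, and Theorem~\ref{tm:cube} follows by adding up angles.

Several ingredients are borrowed. White and black cliques, their polygons, and
the fact that separated sets have distinct points come from~\cite{OPS}; see
also~\cite[Sec.~4]{FG}. Triangles attached to an edge are compared
in~\cite{OS}, where their existence is taken from~\cite{OPS}. Triangulated
surfaces in the root lattice are the membranes of Lam and Postnikov~\cite{LP}, and
the rounding in Proposition~\ref{pr:clique} is the usual way of finding the
vertices of an alcove. The last counting step in Sect.~\ref{ssec:main}
is~\cite[Prop.~1.2]{DKK}. We have not found the deformation argument or the fixed
point argument in the literature.

Section~\ref{sec:patterns} states the main theorem and two facts about drawings.
Section~\ref{sec:tilings} states the triangle property and deduces
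Theorem~\ref{tm:cube}. The remaining proofs are in Sect.~\ref{sec:proofs}.
Section~\ref{sec:special}, which the main theorem does not need, gives a formula
for w-ranks and recovers the bijection of~\cite{DKK} between combined tilings and
maximal w-collections.
\medskip

\noindent\textbf{Additional notation.}
We add an index $0$ and regard $\{0,1,\ldots,n\}$ as a cycle. An \emph{arc} is a
set of consecutive indices, possibly empty or the whole cycle. The open arc running
forward from $i$ to $j$ is $(i,j)$, the closed one is $[i,j]$, and each is ordered
in the forward direction.

Let $e_0,\ldots,e_n$ be the unit vectors of $\R^{n+1}$, and let $V$ consist of the
vectors $v=(v(0),\ldots,v(n))$ with zero sum. We identify a set $X$ with
$\sum_{k\in X}(e_k-e_0)\in V$. Thus the sets are the vectors of $V$ whose
coordinates $1,\ldots,n$ lie in $\{0,1\}$, and $X-Y$ is a difference of vectors.

An \emph{alternation} of a vector is a cyclically ordered quadruple of indices at
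which it has the strict signs $+,-,+,-$. A vector with no alternation is
\emph{unimodal}. Then
\begin{equation}\label{eq:sep}
X\text{ and }Y\text{ are separated}\iff X-Y\text{ is unimodal}.
\end{equation}
Indeed, let $v=X-Y$, so that $v(0)=|Y|-|X|$; we may assume $v(0)\ge0$. If
$v(0)>0$, both sides say that $v(1),\ldots,v(n)$ has no subsequence of signs
$-,+,-$. If $v(0)=0$, both say that it avoids at least one of $-,+,-$ and $+,-,+$.

A \emph{height function} of $v\in V$ is a function $h$ on the cycle with
$h(t)-h(t-1)=v(t)$ for all $t$. It is unique up to a constant; one choice is
$h_v(t)=v(0)+\cdots+v(t)$. We have
\begin{equation}\label{eq:arc}
v\text{ is unimodal}\iff\{t:h(t)>c\}\text{ is an arc for every }c\in\R.
\end{equation}
For if such a set is not an arc, then $h$ crosses the level $c$ up, down, up and
down, which gives an alternation. Conversely, an alternation gives two local
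maxima of $h$ (a constant stretch counts as one), and we take $c$ just below the
smaller of them.

\section{Graph patterns and their geometric interpretation}\label{sec:patterns}

A \emph{frame} is a list $\xi_0,\ldots,\xi_n$ of the vertices of a strictly convex
polygon in the plane, in clockwise order. It defines the linear map
$\pi(v)=\sum_kv(k)\xi_k$, and a set $X$ is drawn as the point $\pi(X)$.
Translating the frame does not change $\pi$ on $V$. The drawings of~\cite{DKK} are
those in which $\xi_0=0$ and $\xi_1,\ldots,\xi_n$ are generic unit vectors in the
upper half-plane.

The convex hull of $\pi(2^{[n]})$ is a zonogon $Z$. Its $2n$ \emph{corners}, in
clockwise order, are
\[
\emptyset,\ [1],\ [2],\ \ldots,\ [n],\ [2..n],\ [3..n],\ \ldots,\ \{n\}.
\]
A corner is separated from every set, directly from the definition.

Sets $X,Y$ are \emph{adjacent} if $Y=X-e_i+e_j$ for some $i\ne j$. When
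$0\in\{i,j\}$, one element is added or deleted; otherwise one element is exchanged
for another. A \emph{white} (resp.\ \emph{black}) \emph{clique} is a nonempty
collection of sets of the form $\{K+e_a:a\in A\}$ (resp.\ $\{K-e_a:a\in A\}$),
where the \emph{centre} $K$ is an integer vector. Single sets and adjacent pairs
are cliques. In every frame, the members of a clique with $|A|\ge3$ are the
vertices of a convex polygon, and their clockwise order is the cyclic order of $A$.

A \emph{graph pattern} is a graph $\cH$ such that:
\begin{itemize}
\item[(H1)] its vertex set $\cS$ is a w-collection;
\item[(H2)] each edge joins two adjacent sets;
\item[(H3)] no two edges have the form $\{K+\sigma e_a,K+\sigma e_c\}$ and
$\{K+\sigma e_b,K+\sigma e_d\}$ with $\sigma=\pm1$ and $a,b,c,d$ cyclically
ordered.
\end{itemize}
Condition (H3) forbids crossing diagonals of a clique. It is condition (C3)
of~\cite{DKK} when $0\notin\{a,b,c,d\}$, and condition (C4) otherwise.

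Fix a frame and draw the edges of $\cH$ as segments. A \emph{face} is the closure
of a component of the complement of the drawing. Let $\cD_\cS$ consist of the sets
separated from all members of $\cS$, and for a face $F$ put
$\cD_\cS(F)=\{X\in\cD_\cS:\pi(X)\in F\}$. We allow the unbounded face, so $\cH$
may or may not contain the boundary of $Z$. The main theorem
is~\cite[Theorem~5.4]{DKK}, together with the planarity assertion preceding it.

\begin{theorem}\label{tm:main}
Let $\cH$ be a graph pattern.
\begin{itemize}
\item[\rm(i)] The drawing of $\cH$ is a planar embedding.
\item[\rm(ii)] If $F,F'$ are different faces, then every $X\in\cD_\cS(F)$ is
separated from every $Y\in\cD_\cS(F')$.
\item[\rm(iii)] The union of the domains $\cD_\cS(F)$ over any family of faces is
w-pure.
\end{itemize}
\end{theorem}

In the terminology of~\cite{DKK}, the domains of any two faces form a
complementary pair. We will use two facts about drawings, both proved in
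Sect.~\ref{ssec:frames}.

\begin{prop}\label{pr:frames}
{\rm(a)} Any two frames are joined by a continuous path of frames.

{\rm(b)} A nonzero $v\in V$ is unimodal if and only if $\pi(v)\ne0$ in every frame.
\end{prop}

For example, the sets $\{1,3\}$ and $\{2,4\}$ are not separated, and their points
coincide when $\xi_1,\ldots,\xi_4$ form a parallelogram.

\begin{prop}\label{pr:clique}
Let a set $X$ be separated from all members of a clique $\cK$. Then $X-y$ is
unimodal for every $y\in\conv\cK$. If $X\notin\cK$, then
$\pi(X)\notin\conv\pi(\cK)$ in every frame.
\end{prop}

\section{Tilings}\label{sec:tilings}

\subsection{Triangles on an edge}

Let $X$ and $Y=X-e_i+e_j$ be sets. They lie in cliques with exactly two centres:
the white centre $X-e_i$ and the black centre $X+e_j$. The vectors of these cliques
drawn to the right of the directed segment $X\to Y$ are
\[
X+e_j-e_p\quad(p\in(i,j)),\qquad X-e_i+e_q\quad(q\in(j,i)).
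\]
Those of them that are sets are called the black and the white \emph{apexes} of
$X\to Y$, respectively. We note two properties.
\begin{itemize}
\item[(A1)] A black apex and a white apex of $X\to Y$ are not separated.
\item[(A2)] $X\to Y$ has no apex if and only if it is a side of $Z$ directed
counterclockwise.
\end{itemize}
For (A1), the difference of the two apexes is $e_i-e_p+e_j-e_q$. For (A2), if
$0\notin\{i,j\}$, then the index $0$ gives an apex. If $i=0$, the absence of apexes
means $X=[j+1..n]$ and $Y=[j..n]$. If $j=0$, it means $X=[i]$ and $Y=[i-1]$.

The following is the key statement; it is proved in Sect.~\ref{ssec:apex}.

\begin{prop}\label{pr:apex}
Let $X,Y$ be adjacent members of a w-collection $\cC$. If $X\to Y$ has an apex,
then it has an apex separated from all members of $\cC$.
\end{prop}

\subsection{Cells of a maximal collection}

Let $\cC$ be a maximal w-collection in $2^{[n]}$. For each centre, take the clique
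of all members of $\cC$ with this centre. If it has at least three members, call
its polygon a \emph{cell}.

\begin{theorem}\label{tm:tiling}
The cells cover $Z$ and have disjoint interiors. Each member of $\cC$ is a vertex
of every cell containing its point, and any two adjacent members are vertices of a
common cell.
\end{theorem}

\begin{proof}
For adjacent $X,Y\in\cC$, let $\rho(X,Y)$ be the number of their two cliques in
$\cC$ that have a member to the right of $X\to Y$. By (A1), $\rho(X,Y)\le1$. By
(A2), Proposition~\ref{pr:apex} and maximality, $\rho(X,Y)=1$ unless $X\to Y$ is a
counterclockwise side of $Z$, in which case $\rho(X,Y)=0$. In particular, $X,Y$
lie in a common cell.

Write the clockwise boundary $\partial D$ of a cell $D$ as a formal sum of directed
pairs, with $(Y\to X)=-(X\to Y)$, and add these sums. A clique containing $X,Y$
contributes $1$ to the coefficient of $X\to Y$ if its other members are on the
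right only, $-1$ if they are on the left only, and $0$ if it has members on both
sides or on neither. So this coefficient is $\rho(X,Y)-\rho(Y,X)$. All corners
belong to $\cC$, and therefore
\begin{equation}\label{eq:boundary}
\sum\nolimits_D\partial D=\partial Z.
\end{equation}
Take winding numbers in~\eqref{eq:boundary}. A generic point lies in exactly one
cell if it is in $Z$, and in none otherwise. This proves the first assertion. The
assertion on vertices is Proposition~\ref{pr:clique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:cube}]
Cut the cells by diagonals into triangles, say $N$ in all. Distinct members of
$\cC$ have distinct points, none of them lies inside a side of a triangle, and only
the corners lie on the boundary of $Z$ (Proposition~\ref{pr:clique}). Adding the
angles of all triangles, with the straight angle as the unit, gives
\[
N=2(|\cC|-2n)+(2n-2).
\]
To find $N$, define a skew-symmetric bilinear form $\omega$ by $\omega(e_k,e_l)=1$
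for $1\le k<l\le n$ and $\omega(e_0,\cdot)=0$. A triangle has clockwise vertices
$x=K+\sigma e_a$, $y=K+\sigma e_b$, $z=K+\sigma e_c$ with $\sigma=\pm1$ and
$a<b<c$. Hence
\[
\omega(x,y)+\omega(y,z)+\omega(z,x)=\omega(e_b-e_a,\,e_c-e_a)=1,
\]
whether or not $a=0$. By~\eqref{eq:boundary}, $N$ is the sum of $\omega$ over the
clockwise sides of $Z$:
\[
N=\sum_{k=1}^n\Big(\omega([k-1],[k])+\omega([k..n],[k+1..n])\Big)
 =\sum_{k=1}^n\big((k-1)+(n-k)\big)=n(n-1).
\]
Thus $|\cC|=\binom{n+1}2+1$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Frames and cliques}\label{ssec:frames}

\begin{proof}[Proof of Proposition~\ref{pr:frames}]
(a) Translate the polygon so that the origin is inside it, and let $\nu$ be its
gauge function. For $0<\lambda\le1$ the gauge
$\nu_\lambda=(1-\lambda)\nu+\lambda\|\cdot\|_2$ has a strictly convex unit ball. So
the points $\xi_k/\nu_\lambda(\xi_k)$, $0\le\lambda\le1$, form a path of frames
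ending on the unit circle. Frames on that circle are joined by sliding points
along it.

(b) If $v$ is unimodal, its positive and negative coordinates occupy disjoint arcs,
so the two corresponding groups of points $\xi_k$ have disjoint convex hulls. The
vector $\pi(v)$ is a positive multiple of the difference between a point of one
hull and a point of the other. Hence $\pi(v)\ne0$.

Now let $v$ be non-unimodal, with height function $h$. In terms of the sides
$\eta_t=\xi_{t+1}-\xi_t$ we have $\pi(v)=-\sum_th(t)\eta_t$. So we need nonzero
vectors $\eta_0,\ldots,\eta_n$ whose directions are distinct and in clockwise cyclic
order, and which satisfy
\begin{equation}\label{eq:sides}
\sum\nolimits_t\eta_t=0,\qquad\sum\nolimits_th(t)\eta_t=0.
\end{equation}
By~\eqref{eq:arc}, there are cyclically ordered $t_1,t_2,t_3,t_4=t_0$ for which the
numbers $d_k=h(t_k)-h(t_{k-1})$, $k=1,\ldots,4$, have signs $+,-,+,-$. Let
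$u_1,\ldots,u_4$ be the unit vectors pointing north, east, south and west. The
points $z_k=u_k/|d_k|$ form a clockwise convex quadrilateral, and $\sum_kd_kz_k=0$.
Thus~\eqref{eq:sides} holds if $\eta_{t_k}=z_{k+1}-z_k$ (with $z_5=z_1$) and the
other $\eta_t$ vanish.

Give these other vectors length $\varepsilon$ and fixed directions, inserted among
the four existing directions in the required order. Since $h(t_1)\ne h(t_2)$, both
equations~\eqref{eq:sides} can be restored by changing $\eta_{t_1}$ and
$\eta_{t_2}$ by $O(\varepsilon)$. For small $\varepsilon>0$ the order of the
directions is preserved.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:clique}]
Let $\cK$ be white; the black case follows by negating all vectors. Write
$y=K+\sum_a\lambda_ae_a$ as a convex combination of members of $\cK$. Given
$c\in\R$, put $c=m+\theta$ with $m$ an integer and $0\le\theta<1$. Let $a$ be the
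first index with $\lambda_0+\cdots+\lambda_a\ge1-\theta$. Then $\lambda_a>0$, so
$S=K+e_a$ belongs to $\cK$, and $\lfloor h_y+c\rfloor=h_S+m$. Since $h_X$ is
integer-valued,
\[
\{t:h_X(t)-h_y(t)>c\}=\{t:h_X(t)-h_S(t)>m\}.
\]
The right side is an arc by~\eqref{eq:sep} and~\eqref{eq:arc}. Thus $X-y$ is
unimodal. If $\pi(X)=\pi(y)$, then $X=y$ by Proposition~\ref{pr:frames}(b), and the
only integer points of $\conv\cK$ are the members of $\cK$.
\end{proof}

\subsection{Existence of an apex}\label{ssec:apex}

\begin{proof}[Proof of Proposition~\ref{pr:apex}]
Let $Y=X-e_i+e_j$, and let $P\subseteq(i,j)$ and $Q\subseteq(j,i)$ index the black
and white apexes. Suppose that $P\cup Q\ne\emptyset$ and that each apex fails to be
separated from some member of $\cC$.

Put $M=(X+Y)/2$ and $W=\{S-M:S\in\cC\}$. The vectors of $W$ are unimodal by
Proposition~\ref{pr:clique}, and so are their differences by~\eqref{eq:sep}. For
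$w\in W$, the coordinates $w(i),w(j)$ are odd multiples of $\frac12$, and the others
are integers. Moreover,
\begin{equation}\label{eq:PQ}
p\in(i,j),\ w(p)<0\ \Rightarrow\ p\in P;\qquad
q\in(j,i),\ w(q)>0\ \Rightarrow\ q\in Q.
\end{equation}
Indeed, $w(p)<0$ forces $p=0$ or $p\in X$, and $w(q)>0$ forces $q=0$ or
$q\notin X$.
\medskip

\noindent\underline{\emph{Step 1: obstructions.}}
The apex indexed by $p\in P$ is $M+\frac12(e_i+e_j)-e_p$. So for some $w\in W$ the
vector $w+e_p-\frac12(e_i+e_j)$ has an alternation. Subtracting $\frac12$ cannot
reverse the sign of $w(i)$ or $w(j)$, so this is also an alternation of $w+e_p$. As
$w$ has none, the alternation uses $p$, and $w(p)=0$. Let $a$ and $b$ be the nearest
indices before and after $p$ at which $w$ is nonzero; they lie in $[i,j]$. Both
$w(a)$ and $w(b)$ are negative, since a positive one could replace $p$ in the
alternation.

Thus $P$ is covered by open intervals $(a,b)$ of $[i,j]$, each carrying a vector
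$w\in W$ that vanishes on $(a,b)$ and is negative at $a$ and $b$.
By~\eqref{eq:PQ}, $a,b\in P\cup\{i,j\}$.
\medskip

\noindent\underline{\emph{Step 2: two monotone families.}}
Assume $P\ne\emptyset$. Take a minimal subcover $(a_1,b_1),\ldots,(a_r,b_r)$, with
vectors $w_1,\ldots,w_r$. No interval contains another, so we may number them so
that both $a_k$ and $b_k$ increase strictly. Every endpoint other than $i,j$ lies in
$P$ and must itself be covered. Hence $a_1=i$, $b_r=j$, and $a_{k+1}<b_k$ for $k<r$.

Let $h_k$ be the height function of $w_k$ that vanishes at $a_k,\ldots,b_k-1$. Then
$h_k(a_k-1)>0>h_k(b_k)$. The function $h_{k+1}-h_k$ therefore vanishes at
$a_{k+1},\ldots,b_k-1$ and is positive at $a_{k+1}-1$ and at $b_k$. It is a height
function of the unimodal vector $w_{k+1}-w_k$, so by~\eqref{eq:arc} it is positive on
the rest of the cycle. Thus $h_1\le\cdots\le h_r$. Also $h_1(i-1)>0>h_r(j)$.

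For $p\in P$ put $f_p=h_k$, where $k$ is least with $p\in(a_k,b_k)$. These are
height functions of vectors of $W$, and
\begin{equation}\label{eq:f}
f_p(p-1)=f_p(p)=0,\qquad f_p(j)<0<f_p(i-1),\qquad f_p\le f_{p'}\ \text{ for }p<p'.
\end{equation}
The white apexes are $M-\frac12(e_i+e_j)+e_q$. So if $Q\ne\emptyset$, the same
argument applies with all signs reversed and $i,j$ exchanged. It gives height
functions $g_q$, $q\in Q$, of vectors of $W$ with
\begin{equation}\label{eq:g}
g_q(q-1)=g_q(q)=0,\qquad g_q(i)>0>g_q(j-1),\qquad g_q\ge g_{q'}\ \text{ for }q<q'.
\end{equation}

\noindent\underline{\emph{Step 3: a fixed point.}}
For $p\in P$, let $\varphi(p)$ be the first $q\in(j,i)$ with $f_p(q)>0$. By
\eqref{eq:f} it exists and $f_p(q-1)\le0$, so $\varphi(p)\in Q$ by~\eqref{eq:PQ}.
For $q\in Q$, let $\psi(q)$ be the first $p\in(i,j)$ with $g_q(p)<0$. Likewise it
exists, $g_q(p-1)\ge0$, and $\psi(q)\in P$. In particular, both $P$ and $Q$ are
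nonempty.

By~\eqref{eq:f} and~\eqref{eq:g}, the maps $\varphi$ and $\psi$ weakly reverse the
order. So $\psi\varphi$ is an order-preserving map of the finite chain $P$ into
itself, and it has a fixed point $p$. Put $q=\varphi(p)$, so that $p=\psi(q)$, and
let $d=g_q-f_p$. Then
\[
d(p-1)\ge0>d(p),\qquad d(q-1)\ge0>d(q).
\]
The indices $p-1,p,q-1,q$ are distinct and cyclically ordered, so $\{t:d(t)\ge0\}$
is not an arc. But $d$ is a height function of a difference of two vectors of $W$.
This contradicts~\eqref{eq:arc}.
\end{proof}

\subsection{The main theorem}\label{ssec:main}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
(i) By Proposition~\ref{pr:clique}, distinct vertices have distinct points, and no
vertex lies inside an edge. So it remains to exclude two edges crossing
transversally at an interior point of both. Extend $\cS$ to a maximal w-collection.
By Theorem~\ref{tm:tiling}, each of the two edges is a side or a diagonal of a cell.
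These two cells overlap near the crossing point, so they coincide. The edges are
then crossing diagonals of one clique, contrary to (H3).

(ii) We may assume $X,Y\notin\cS$. By Proposition~\ref{pr:clique}, there is no frame
in which $\pi(X)$ or $\pi(Y)$ lies on the drawing of $\cH$. In the given frame these
points lie in different faces, so some cycle $\Gamma$ of $\cH$ has one of them inside
and the other outside. Thus the winding numbers of $\Gamma$ about $\pi(X)$ and
$\pi(Y)$ differ. Neither winding number changes along a path of frames. By
Proposition~\ref{pr:frames}(a), they differ in every frame, and so $\pi(X)\ne\pi(Y)$
in every frame. By Proposition~\ref{pr:frames}(b), $X$ and $Y$ are separated.

(iii) Let $\cA$ be the given union, and let $\cB$ be the union of the domains of the
remaining faces. Then $\cA\cup\cB=\cD_\cS$, and by (ii) each member of $\cA$ is
separated from each member of $\cB$. Let $\cX$ and $\cY$ be maximal w-collections in
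$\cA$ and $\cB$. A member of $\cA\cap\cB$ is separated from all of $\cD_\cS$, so
$\cX\cap\cY=\cA\cap\cB$. The union $\cX\cup\cY$ is a maximal w-collection in
$\cD_\cS$. It therefore contains $\cS$, and so it is maximal in $2^{[n]}$. By
Theorem~\ref{tm:cube},
\[
|\cX|=\tbinom{n+1}2+1+|\cA\cap\cB|-|\cY|.
\]
With $\cY$ fixed, the right side does not depend on $\cX$.
\end{proof}

\section{Special cases and consequences}\label{sec:special}

\subsection{Cyclic patterns}

Let $\cH$ be a cycle $S_1,\ldots,S_r=S_0$. Its two faces give the domains
$\cD_\cS^{\rm in}$ and $\cD_\cS^{\rm out}$ of~\cite{DKK}, and Theorem~\ref{tm:main}
becomes Theorem~5.3 of that paper. If each edge adds or deletes one element, then
(H3) holds automatically, because only one of $a,b,c,d$ can be $0$. This gives
Proposition~2.1 and Theorem~2.2 of~\cite{DKK}. Our count also gives the rank.

\begin{corollary}
If a graph pattern is a cycle $S_1,\ldots,S_r=S_0$, listed clockwise, then
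\[
r^w(\cD_\cS^{\rm in})=1+\frac r2+\frac12\sum_{k=1}^r\omega(S_{k-1},S_k).
\]
\end{corollary}

\begin{proof}
Extend $\cS$ to a maximal w-collection $\cC$, and triangulate its cells so that all
edges of the cycle are used. By Theorem~\ref{tm:main}(ii),
$\cC\cap\cD_\cS^{\rm in}$ is a maximal w-collection in $\cD_\cS^{\rm in}$; let $m$ be
its size. As in the proof of Theorem~\ref{tm:cube}, the number of triangles inside
the cycle equals both $2(m-r)+(r-2)$ and $\sum_k\omega(S_{k-1},S_k)$.
\end{proof}

\subsection{Combined tilings}

Fix a frame as in~\cite{DKK}. Call a clique polygon a \emph{sector} if it uses the
index $0$, and a \emph{half-lens} otherwise. The \emph{base} of a half-lens is the
side joining the members with the smallest and largest indices. A \emph{lens} is the
union of a white and a black half-lens with a common base. It is convex, since its
vertices lie on the boundary of the intersection of two unit discs. In these terms,
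a \emph{combined tiling} is a face-to-face tiling of $Z$ by lenses and triangular
sectors, in which each side of $Z$ is a side of a tile.

\begin{theorem}[{\cite[Theorems~3.4 and~3.5]{DKK}}]
Taking the vertex set is a bijection from combined tilings to maximal w-collections
in $2^{[n]}$.
\end{theorem}

\begin{proof}
Let $\cC$ be a maximal w-collection. Cut each cell that is a sector into triangles by
the diagonals from its vertex of index $0$. If a cell is a half-lens, its base is not
a side of $Z$, so the cell across the base exists and has the other colour. By (A1),
that cell has no vertex on the near side of the base. It is therefore a half-lens with
the same base. Joining these pairs gives a combined tiling with vertex set $\cC$.

Conversely, take a combined tiling and cut its lenses along their bases. The resulting
pieces are clique polygons satisfying~\eqref{eq:boundary}. This identity is formal, so
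the pieces cover $Z$ without overlaps in every frame. The pieces at an inner vertex $X$
close up around it, and so cover a neighbourhood of $\pi(X)$ in every frame. If
another vertex $Y$ had $\pi(Y)=\pi(X)$, a piece at $Y$ would overlap a different piece
at $X$. Hence the vertices form a w-collection $\cC$, by
Proposition~\ref{pr:frames}(b). A set separated from all of $\cC$ is drawn in some
piece, and is a vertex of it by Proposition~\ref{pr:clique}. So $\cC$ is maximal.

Finally, each piece lies in the cell of $\cC$ with the same centre. By (A1), the cell
containing half of a lens has no vertex beyond the base of that lens, so it is a
half-lens with the same base. Thus a cell that is a half-lens consists of one piece,
and a cell that is a sector consists of triangles sharing its vertex of index $0$. The
tiling is the one constructed from $\cC$ above.
\end{proof}

\end{document}
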